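# STOCHASTIC RESONANCE IN 3D ISING FERROMAGNETS AT LONG PERIODS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3D nearest-neighbour Ising ferromagnet is studied rigorously in a sinusoidal field of fixed amplitude and long period $P$. We prove that the correlation between field and magnetization has a resonance peak, and we locate it. The resonance temperature tends to zero, and not to the critical temperature. On large lattices $12J/T_r=\ln\ln P-2\ln\ln\ln P+O(1)$, with a remainder bounded independently of the amplitude. On small lattices of side $N$ one has $T_r\simeq 4JN^2/\ln P$. The height of the peak on large lattices is also obtained.

PACS numbers: 05.40.-a; 05.50.+q; 64.60.My; 75.10.Hk

## 1 Introduction

A noisy bistable system follows a periodic signal best at an intermediate noise level. This effect is called stochastic resonance (SR) [1].

Néda observed SR in 2D [2] and 3D [3] Ising ferromagnets, with temperature as the noise. From simulations and a mean-field equation he concluded that the resonance temperature $T_r$ hardly depends on the amplitude, saturates with the lattice size, and approaches the critical temperature $T_c$ exponentially in the period. Leung and Néda [4] found a peak on each side of $T_c$. In a linear-response approximation both converge to $T_c$ (see also [5]).

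Droplet theory predicts a switching field that decays logarithmically with the period [6], and a size-dependent regime of stochastic switching at low temperature [7,8]. The rigorous lifetime estimates of [9–12] concern constant fields, with either the field or the temperature tending to zero. To our knowledge, $T_r$ has not been located rigorously for the 3D model.

The present paper does this for long periods and any fixed amplitude, without a mean-field or linear-response approximation. The convergence of $T_r$ to $T_c$ turns out to be false. On large lattices the peak results from two competing losses. Thermally reversed spins cost about $e^{-12J/T}$, and the delay due to nucleation costs about $J/(T\ln P)$. Their balance gives $T_r\simeq12J/\ln\ln P$.

## 2 The Method

We take spins $S_x=\pm1$ on the periodic $N\times N\times N$ lattice, with

$$H=-J\sum_{\langle x,y\rangle}S_xS_y-B(t)\sum_xS_x,\qquad B(t)=A\sin(2\pi t/P).$$

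Time is continuous. A flip changing the energy by $\Delta$ occurs at the heat-bath rate $1/(1+e^{\beta\Delta})$ or the Metropolis rate $\min(1,e^{-\beta\Delta})$. The proofs cover both. We set $\beta=1/T$ and, except in the statement of the theorem, $J=1$.

The system starts with all spins minus. The correlation per spin over $n$ periods is

$$\sigma=\frac1{nP}\int_0^{nP}B(t)\,\mathbb E S_0(t)\,dt,\qquad 1\le n\le\infty .$$

The case $n=\infty$ is the periodic steady state. Our sign convention in $H$ replaces the modulus used in [3].

Let $q(t)$ be the probability that $S_0(t)$ is opposite to $B(t)$. Let $q_\uparrow(h)$ and $q_\downarrow(h)$ be its averages over the instants at which $|B|=h$ and $|B|$ is rising or falling. Then

$$\sigma=\frac{2A}\pi-D,\qquad D=\frac2\pi\int_0^A\frac{h\,[q_\uparrow(h)+q_\downarrow(h)]}{\sqrt{A^2-h^2}}\,dh .\tag{1}$$

We must therefore minimize the loss $D$. Put

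$$\Lambda=\ln P+3\ln\min(N,P),\qquad\text{so that}\qquad \ln P\le\Lambda\le4\ln P .$$

Positive constants $C,c$ may change from line to line, and are absolute unless a subscript shows otherwise. We write $\partial V$ for the set of bonds leaving $V$, and $Q_\ell=[-\ell,\ell]^3$. The Gibbs measures in a box $Q$ with plus or minus boundary are $\mu^\pm_Q$.

### 2.1 Standard tools

**(T1) Coupling.** Each site has two rate-one clocks, proposing flips up and down. A proposal is accepted if an independent uniform mark is below the rate. All processes use the same clocks and marks. The evolution is then increasing in the initial state, the boundary condition and the field.

**(T2) Propagation.** A violation of the order between two such processes spreads only along a path of successive clock rings. The probability that a path of length $j\ge100P$ reaches the origin within time $P$ is at most $(12P)^j/j!\le e^{-P}$.

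**(T3) Censoring [13].** In a constant field, suppose the initial law has a decreasing density with respect to the Gibbs measure. Freezing sites according to a fixed schedule then cannot raise the probability of an increasing event at time $t$.

This holds for both rates. Let $g_u$ be the density of the censored process at time $u$, which is decreasing. Let $f_u$ be the probability of the event after a further free evolution for time $t-u$, which is increasing. The derivative of $\langle g_uf_u\rangle$ is the Dirichlet form of $g_u$ and $f_u$ at the frozen sites, and is nonpositive.

**(T4) Canonical paths [14].** Suppose $M$ sites can be ordered so that at most $w$ bonds join any initial segment to the remaining sites. In a field $h$, with any boundary condition, the transition probabilities are within a factor $1\pm\frac12$ of equilibrium after time

$$CM^2(1+\beta)(1+|h|)\,e^{\beta(4w+12+2|h|)} .$$

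**(T5) Contours.** Two bonds are adjacent if they belong to a common unit square. There are at most $C^j$ connected sets of $j$ bonds containing a given bond. By Peierls' argument, with plus boundary, zero field and large $\beta$, the origin is minus with probability at most $Ce^{-12\beta}$. It belongs to a minus cluster of two or more sites with probability at most $Ce^{-20\beta}$.

**(T6) Isoperimetry.** In $\mathbb Z^3$, $|\partial V|\ge6|V|^{2/3}$. On the torus, Bollobás and Leader [15] proved that for $|V|\le N^3/2$,

$$|\partial V|\ge I(|V|),\qquad I(s)=\min\{6s^{2/3},\,4(Ns)^{1/2},\,2N^2\}.$$

The function $I$ is increasing and concave.

Call $V$ a *droplet* if $V$ and its complement are connected and $|V|\le N^3/2$. At most $e^{\kappa j}$ droplets with $|\partial V|=j$ contain a given site, with $\kappa$ absolute.

To see this, note that each component of $\partial V$ is a cocycle mod 2. No nonempty proper subfamily of components is the boundary of a set, because $V$ and $V^c$ are connected. The first cohomology of the torus has dimension three, so there are at most four components. Each lies within distance $|V|\le Cj^{3/2}$ of the given site, and (T5) gives the count.

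### 2.2 Escape from the unfavoured phase

In this subsection the field $h$ is constant, and

$$\beta\ge\beta_0,\qquad e^{-7\beta}\le h\le h_*,\qquad L=\lceil K/h\rceil .\tag{2}$$

We choose $K$ large, then $h_*<1$ small enough that $h\ln L\le1/10$, and then $\beta_0$ large.

The lifetime exponent below is the one droplet theory assigns to a cubic droplet (cf. [9,12]). We need it with an explicit error when $\beta$ and $1/h$ diverge together.

**Lemma 1.** *For $\ell\ge L$,*

$$\psi(\ell):=\mu^+_{Q_\ell}(S_0=1)-\mu^-_{Q_\ell}(S_0=1)\le e^{-\beta\ell/4}.$$

*Moreover, $\mu^-_{Q_L}(S_0=-1)\le Ce^{-12\beta-2\beta h}$.*

*Proof.* We first need a variant of the usual lattice-animal bound. Consider the zero-field plus state at inverse temperature $3\beta/4$. The probability that the minus cluster of the origin is $G$ equals $e^{-3\beta|\partial G|/2}$ times the probability that $G$ and its neighbours are all plus. By the FKG inequality and (T5), the latter is at least $(1-Ce^{-9\beta})^{7|G|}\ge e^{-\beta h|G|}$. Summing over finite connected sets gives

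$$\sum_{G\ni0}e^{-\frac32\beta|\partial G|-\beta h|G|}\le1 .\tag{3}$$

Now work under $\mu^-_{Q_\ell}$. Conditioning on the minus cluster of the boundary shows that $\psi(\ell)$ is at most the probability that this cluster contains the origin.

On that event, let $G_k$ be the minus cluster of the origin inside $Q_k$. Let $n_k$ count the bonds from $G_k$ to $Q_k^c$. Then $|\partial G_k|\ge4k$ and $n_k\le3(|G_k|-|G_{k-1}|)$. We claim that some $k\in[\ell/2,\ell]$ satisfies

$$4n_k\le\tfrac14|\partial G_k|+h|G_k| .\tag{4}$$

Otherwise (T6) shows that $u_k=|G_k|^{1/3}$ obeys

$$u_k-u_{k-1}\ge\frac{|G_k|-|G_{k-1}|}{3u_k^2}>\frac1{24}+\frac{hu_k}{36}$$

throughout this range. Then $u_k\ge c\ell$ for $k\ge3\ell/4$, and hence $u_\ell\ge ch\ell^2$. For large $K$ this contradicts $u_\ell\le2\ell+1$.

Flipping $G_k$ lowers the energy by at least $2|\partial G_k|-4n_k+2h|G_k|$. A given set $G$ satisfying (4) therefore occurs as $G_k$ with probability at most $e^{-\frac74\beta|\partial G|-\beta h|G|}$. Summing with (3) gives $\psi(\ell)\le\ell e^{-\beta\ell/2}\le e^{-\beta\ell/4}$.

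Under $\mu^+_{Q_L}$, the origin is an isolated minus with probability at most $e^{-12\beta-2\beta h}$. Larger clusters contribute at most $Ce^{-20\beta}$, by monotonicity in $h$. Adding $\psi(L)$ proves the second claim. ∎

With minus boundary, in dimension $d=2$ or $3$, a set $X$ of plus spins has energy $E(X)=2|\partial X|-2h|X|$. We write $E_+=\max(E,0)$.

**Lemma 2.** *If $Q\subset\mathbb Z^d$ is a box with sides at most $2L+2$, then*

$$\mu^-_Q(\text{all plus})\ge\exp[-\beta E(Q)_+-CL^{d-1}] .$$

*Proof.* Projecting along the axes gives $|\partial X|\ge|X|\,|\partial Q|/|Q|$. Hence $E(X)\ge E_0:=\min(0,E(Q))$ for all $X\subset Q$.

Split $\partial X$ into connected contours $\gamma$. Each bounds a subset of $Q$ with at most $|\gamma|^2$ sites. Erase the contours with $|\gamma|\le\ln L$, obtaining a set $X'$. Since $h\ln L\le1/10$,

$$E(X)\ge E(X')+\tfrac95\sum_{\gamma\text{ erased}}|\gamma| .$$

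Every contour has at least four bonds. The sum over erased families therefore contributes to the partition function a factor at most $\exp(C|Q|e^{-7\beta})\le\exp(C|Q|h)$.

For a large constant $b\le\beta$ we have

$$\beta E(X')\ge(\beta-b)E_0+bE(X')\ge\beta E_0+2b|\partial X'|-2bh|Q| .$$

By (T5), the sum of $e^{-2b|\partial X'|}$ over families of contours longer than $\ln L$ is at most $\exp(C|Q|/L)$. Since $h|Q|\le CL^{d-1}$, the partition function is at most $\exp(-\beta E_0+CL^{d-1})$. Finally, $E(Q)-E_0=E(Q)_+$. ∎

**Lemma 3.** *Let $N\ge2L+3$ and $\Theta=h^{-2}+\beta/h$. From any initial state,*

$$\mathbb P(S_0(t)=-1)\le Ce^{-12\beta-2\beta h}+t_h/t,$$

*where*

$$\ln t_h=\max\Big\{\frac{16\beta}{h^2},\ \frac{64\beta}{h^2}-3\ln N\Big\}+C\Theta .$$

*Proof.* Consider a rectangular layer $Y$ resting on a frozen plus box, with all its other neighbours frozen minus. The two transverse bonds at each site cancel, so $Y$ is a 2D system with minus boundary. Suppose its sides are at most $2L+2$. By (T4) and Lemma 2, it is all plus after time $s=e^{C\beta L}$ with probability at least

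$$\exp[-\beta E(Y)_+-CL].\tag{5}$$

*Nucleation.* Start $Q_L$ from all minus, with minus boundary. Censor the dynamics so as to update one corner site and then one layer at a time, each for time $s$. Three layers enlarge a cube of side $k$ to side $k+1$. The positive parts of the energies sum to at most

$$12+3\sum_{k\ge1}(8k+8-2hk^2)_+\le\frac{64}{h^2}+\frac Ch .$$

By (T3) and (5), $Q_L$ is all plus at time $(6L+1)s$ with probability at least $p=e^{-64\beta/h^2-C\Theta}$.

Let $R=\min(N,\lceil e^{16\beta/h^2}\rceil)$. A cube of side $R$ around the origin contains $M\ge c(R/L)^3$ disjoint translates of $Q_L$. Run independent trials in them, restarting after each failure. By (T1), one of these cubes becomes all plus in the true process within mean time $(6L+1)s\,(1+1/(Mp))$.

*Transport.* Suppose a translate $Q$ of $Q_L$ is all plus, and let $Y$ be the layer on one of its faces. Both $E(Q)$ and $E(Y)$ are negative, because $K$ is large.

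The present state dominates the law $\mu^-_Q$ extended by minus on $Y$. That law has a decreasing density with respect to $\mu^-_{Q\cup Y}$. Freezing $Q$ and using (T3), Lemma 2 and (5), we find that $Q\cup Y$ is all plus after time $s$ with probability at least $e^{-CL^2}$.

To repeat this trial, observe the process in $Q$ with minus boundary, started from all plus, at multiples of $s$. By Kac's formula its mean return time to all plus is $s/\mu^-_Q(\text{all plus})\le se^{CL^2}$. At each return the true process is also all plus on $Q$, and a new trial begins. Each trial ends no later than the next return. Wald's identity therefore bounds the mean time until success by $se^{CL^2}\le e^{C\Theta}$.

Thus an all-plus cube can be moved by one lattice step, in any prescribed direction, in mean time $e^{C\Theta}$.

*Conclusion.* At most $3R$ steps bring the cube to the origin. The first time $\tau$ at which $Q_L$ is all plus therefore satisfies

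$$\mathbb E\tau\le e^{C\Theta}\big(e^{64\beta/h^2}R^{-3}+R\big)\le t_h .$$

After $\tau$, the law in $Q_L$ dominates $\mu^-_{Q_L}$. Lemma 1 and Markov's inequality finish the proof. ∎

### 2.3 Survival of the unfavoured phase

The next lemma adapts Schonmann's restricted ensemble [9] to the torus. It does not require (2).

**Lemma 4.** *Let $\beta\ge\beta_0$, $h>0$, $1\le v\le N^3/4$ and $hv\le\frac23I(v)$. In the constant field $h$, starting from all minus, for $t\le P$,*

$$\mathbb P(S_0(t)=1)\le Ce^{-4\beta}+e^{-P}+\mathcal B,$$

*where*

$$\mathcal B=C\exp\{\Lambda-2\beta[I(v)-hv]+CI(v)+12\beta\}.$$

*Proof.* Call a plus cluster $G$ *small* if $G^c$ has a component with at least $N^3-v$ sites. The complement $\hat G$ of that component is a droplet with $|\hat G|\le v$. The event $\mathcal R$ that all plus clusters are small is decreasing.

Let $\nu$ be the Gibbs measure conditioned on $\mathcal R$. It is stationary for the dynamics in which flips leaving $\mathcal R$ are suppressed. All suppressed flips are upward.

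Every bond of $\partial\hat G$ joins a plus spin inside to a minus spin outside. Flipping all spins of $\hat G$ preserves $\mathcal R$ and lowers the energy by at least $2|\partial\hat G|-2h|\hat G|$. Concavity of $I$ gives $|\hat G|\le|\partial\hat G|\,v/I(v)$. Hence, for disjoint nonadjacent droplets $V_i$,

$$\nu(\text{each }V_i\text{ is some }\hat G)\le e^{-a\sum_i|\partial V_i|},\qquad a=2\beta\Big(1-\frac{hv}{I(v)}\Big)\ge\frac{2\beta}3 .\tag{6}$$

Counting droplets gives $\nu(S_0=1)\le Ce^{-4\beta}$.

Suppose now that the upward flip at $x$ is suppressed. Let $G_1,\dots,G_k$, with $k\le6$, be the plus clusters adjacent to $x$. The site $x$ lies in no $\hat G_i$, since otherwise the merged cluster would be small. Consequently the $\hat G_i$ are disjoint and nonadjacent. We claim that

$$\sum_i|\partial\hat G_i|\ge I(v)-6 .\tag{7}$$

If $\sum_i|\hat G_i|\ge v$, this follows from (T6) and concavity. Otherwise $U=\{x\}\cup\bigcup_i\hat G_i$ has fewer than $v+1$ sites. Each component of $U^c$ has fewer than $N^3-v$ sites, because the merged cluster is not small.

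If one of these components has at least $N^3/2$ sites, (T6) applied to its complement gives $|\partial U|\ge I(v)$. If none does, summing (T6) over the components gives $|\partial U|\ge I(N^3/2)\ge I(v)$. Since $|\partial U|\le\sum_i|\partial\hat G_i|+6$, the claim follows.

By (6), (7) and the droplet count, the $\nu$-probability that the flip at $x$ would be suppressed is at most $Ce^{-(a-\kappa-1)(I(v)-6)}$. The space-time region within distance $100P$ of the origin and of duration $P$ has volume at most $Ce^\Lambda$. A suppression thus occurs there with probability at most $\mathcal B$. If none occurs, (T2) shows that the true process stays below the stationary restricted one at the origin, except with probability $e^{-P}$. ∎

We shall use two choices of $v$. If $h\le1$ and $N\ge9/h$, take $v=64/h^3$. Then $I(v)=96/h^2$ and

$$\mathcal B\le C\exp\{\Lambda-(64\beta-C)/h^2+12\beta\}.\tag{8}$$

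If $h\le1/N$, take $v=N^3/4$. Then $I(v)=2N^2$ and

$$\mathcal B\le C\exp\{\Lambda-4\beta N^2(1-hN/8)+CN^2+12\beta\}.\tag{9}$$

### 2.4 The oscillating field

Droplets left over from one half period could seed the next reversal. We exclude this with the recursion of Martinelli and Olivieri [16]. Put $h_0=\min(A/2,h_*)$.

**Lemma 5.** *There are $\beta_A$, $N_A$ and $\theta_A>0$ with the following property. Let $\beta_A\le\beta\le\theta_A\ln P$ and $N\ge N_A$, with $P$ large. In either constant field $\pm h_0$, the processes started from all plus and from all minus disagree at the origin at time $P/6$ with probability at most $e^{-P^{1/5}}$.*

*Proof.* By symmetry take the field $+h_0$, and choose $\beta_A$ and $N_A$ so that (2) holds and $N\ge2L+3$. Let $\phi(t)$ be the disagreement probability, which is nonincreasing. We have

$$\phi(2t)\le(2\ell+3)^3\phi(t)^2+\psi(\ell).$$

Indeed, a disagreement in $Q_\ell$ at time $t$ has probability at most $|Q_\ell|\phi(t)$. Given such a disagreement, the origin disagrees at time $2t$ with probability at most $\phi(t)$.

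If there is none, both processes coincide on $Q_\ell$ with a coupled stationary process. Restart from that stationary configuration in $Q_\ell$, once with plus and once with minus boundary. These two processes enclose the original ones. Their laws stay below $\mu^+_{Q_\ell}$ and above $\mu^-_{Q_\ell}$ respectively, which gives the term $\psi(\ell)$. If $2\ell+3>N$, use the whole torus and omit this term.

Here $L$ depends only on $A$. In unit time the clocks and marks force all of $Q_L$ to plus, whatever the initial state, with probability at least $e^{-C_A\beta}$. With Lemma 1 this gives $\phi(t_0)\le2e^{-L}$ for some $t_0\le e^{C_A\beta}$.

Put $\ell_0=L$ and $\ell_{k+1}=\lceil3\ell_k/2\rceil$. The recursion and Lemma 1 give $\phi(2^kt_0)\le2e^{-\ell_k}$ by induction, and $\ell_k\ge L2^{k/2}$. It remains to choose $\theta_A$ so that $t_0\le\sqrt P$. ∎

**Lemma 6.** *Assume the hypotheses of Lemmas 4 and 5, with $h\le A/2$. Put $\rho=Ce^{-4\beta}+\mathcal B+1/P$. For all $h'\le h$,*

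$$q_\uparrow(h')\ge1-\rho,\qquad q_\downarrow(h')\le\rho .$$

*The first bound holds in the first quarter period without any upper restriction on $\beta$.*

*Proof.* In the first quarter period, apply Lemma 4 and (T1).

For later times, by symmetry, consider a negative half period. During its middle third, of duration $P/6$, we have $B\le-h_0$. Start auxiliary processes at the beginning of this third.

At its end, the true state lies below the process in field $-h_0$ started from all plus. By Lemma 5, the latter agrees within distance $100P$ with the process in field $-h_0$ started from all minus, except with probability $CP^3e^{-P^{1/5}}$. That process lies below the one in field $+h$ started from all minus.

By (T2), this order persists at the origin until $B$ reaches $+h$, up to probability $e^{-P}$. Lemma 4 then bounds the probability that $S_0=1$ during this whole interval. ∎

Finally, we bound the thermal loss from below. Let $\beta\le\theta_A\ln P$. During $[t-1,t]$, the rate of a flip against the direction of $B(t)$ is at least $ce^{-12\beta-2\beta|B(t)|}$, whatever the neighbours. Independently, with probability $1/e$, no flip in the other direction is proposed. Therefore

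$$q_\downarrow(h)\ge ce^{-12\beta-2\beta h},\qquad D\ge c_A\,\frac{e^{-12\beta}}{(1+\beta)^2}.\tag{10}$$

## 3 Results

Let $T_r$ be any maximizer of $\sigma$ over $T\ge J/(\theta_A\ln P)$, and put

$$r=N^2\,\frac{\ln\ln P}{\ln P}.$$

**Theorem.** *Fix $A>0$. For sufficiently large $P$ the following statements hold, uniformly in $1\le n\le\infty$.*

**(a) Large lattices.** *There is an absolute constant $K_1$ such that, for $r\ge K_1$,*

$$\frac{12J}{T_r}=\ln\ln P-2\ln\ln\ln P+O(1),\tag{11}$$

$$\sigma(T_r)=\frac{2A}\pi-\frac{16J^2}{3\pi A}\cdot\frac{\ln\ln P-2\ln\ln\ln P+O(1)}{\ln P+3\ln\min(N,P)} .\tag{12}$$

*Both remainders are bounded by absolute constants.*

**(b) Small lattices.** *For every $\varepsilon>0$ there are $N_0$ and $\delta>0$ such that, for $N\ge N_0$ and $r\le\delta$,*

$$\Big|\frac{T_r\ln P}{4JN^2}-1\Big|\le\varepsilon .\tag{13}$$

**(c) Crossover.** *For any $\delta>0$ and $\delta\le r\le K_1$, the quantity $T_r\ln\ln P/J$ lies between two positive constants depending only on $\delta$.*

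*For each fixed finite $n$, once $P$ and $N$ are large enough, $T_r$ is in all three cases a maximizer over all $T>0$.*

In particular, the maximum is attained in the interior of the temperature range, so SR occurs.

**Proof of (a).** Define $\beta_*$ by $\beta_*^2e^{12\beta_*}=\ln P$. Then $12\beta_*$ equals the right side of (11).

First let $\beta_*-\ln\beta_*\le\beta\le2\beta_*$. With a large constant $C_1$, set

$$h_\pm^2=(64\beta\pm C_1)/\Lambda .$$

Both squares are of order $\ln\ln P/\ln P$, whereas $e^{-14\beta}\le(\ln P)^{-7/6+o(1)}$. Thus (2) holds and $\Theta\le2/h_\pm^2$. The size conditions in Lemma 3 and (8) hold if $K_1$ is large.

At $h=h_-$, the exponent in (8) is $-(C_1-C)/h_-^2+12\beta$. Lemma 6 therefore applies with $\rho\le Ce^{-4\beta}$:

$$q_\uparrow(h)\ge1-Ce^{-4\beta},\qquad q_\downarrow(h)\le Ce^{-4\beta}\qquad(h\le h_-).\tag{14}$$

At $h=h_+$ we have $64\beta/h_+^2=\Lambda-C_1/h_+^2$. Also $\Lambda/4\le\ln P$ and $\Lambda-3\ln N\le\ln P$. For large $C_1$ it follows that

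$$t_h\le Pe^{-1/h_+^2}\qquad(h_+\le h\le h_*).$$

Put $\eta=2\pi A/\ln^2P$, and suppose $|B(t)|\ge h_++\eta$. During the preceding time $P/\ln^2P$, the field has kept its sign and its modulus has been at least $|B(t)|-\eta$. By (T1) and Lemma 3,

$$q_\uparrow(h),\ q_\downarrow(h)\le Ce^{-12\beta-2\beta\min(h,h_*)}+\frac1{\ln^2P}\qquad(h\ge h_++\eta).\tag{15}$$

Insert (10), (14) and (15) into (1). The rising branch below $h_-$ contributes $h_-^2+o(1/\Lambda)$ to $\pi AD$. The interval $[h_-,h_++\eta]$ contributes $O(1/\Lambda)$. The thermal terms integrate to a quantity of order $e^{-12\beta}/\beta^2$. The delay and thermal lower bounds come from different branches, so they add. Hence

$$\frac{64\beta-C}\Lambda+c\,\frac{e^{-12\beta}}{\beta^2}\ \le\ \pi AD\ \le\ \frac{64\beta+C}\Lambda+C\,\frac{e^{-12\beta}}{\beta^2}.\tag{16}$$

In particular, $\pi A\Lambda D\le64\beta_*+C$ at $\beta_*$. At $\beta=\beta_*+u$ in the present range,

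$$\pi A\Lambda D\ge64\beta_*+64u-C+ce^{-12u}.$$

Every minimizer in this range therefore has $u=O(1)$, and the minimum is $64\beta_*+O(1)$.

It remains to exclude other values of $\beta$. For $\beta\le\beta_*-\ln\beta_*$, (10) gives

$$D\ge c_A\beta_*^{12}/\ln P,\tag{17}$$

which exceeds the loss at $\beta_*$.

For larger $\beta$, fix $M\ge96$ and take $h^2=M\beta_*/\Lambda$. If $N\ge9/h$ and $M\beta_*/48\le\beta\le\theta_A\ln P$, the exponent in (8) is at most $\Lambda-60\beta/h^2\le-\Lambda/4$. Lemma 6 then gives

$$\pi A\Lambda D\ge(1-o(1))M\beta_* .\tag{18}$$

The choice $M=96$ excludes $\beta\ge2\beta_*$. This proves (11) and (12). ∎

**Proof of (b).** It suffices to consider sequences with $N\to\infty$ and $r\to0$. Put $\beta_N=\ln P/(4N^2)$. Then $\beta_N/\ln\ln P\to\infty$ and $N\le\sqrt{\ln P}$. Fix $0<\varepsilon<1/4$.

We first show that, for $\beta\le(1-\varepsilon)\beta_N$ and constant fields $|h|\le A$, the mixing time is at most $P^{1-\varepsilon/2}$.

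For $\beta\le\beta_N/3$, (T4) with $w\le2N^2+2N+2$ gives the bound $P^{2/3+o(1)}$.

For larger $\beta$, take $h\ge0$ by symmetry. Start from all minus and censor the dynamics so as to update the $N$ parallel planes in turn, each for time $e^{C_A\beta N}$. The zero-field partition function of a plane satisfies

$$\sum_Xe^{-2\beta|\partial X|}\le2(1+e^{-2\beta})^{2N^2}\le3 .$$

The first plane has effective field at least $-2$. By (T4) it ends all plus with probability at least $e^{-4\beta N^2}/6$. Given that the earlier planes are plus, each later plane has nonnegative effective field and ends all plus with probability at least $1/6$.

When the process started from all minus is all plus, all coupled processes have coalesced. By (T3), the mixing time is at most

$$CNe^{C_A\beta N}6^Ne^{4\beta N^2}\le P^{1-\varepsilon+o(1)} .$$

Next, over a time $P^{1-\varepsilon/4}$, enclose the true process between two constant-field processes. The equilibrium magnetization $m(h)$ has slope at most $\beta N^3$. It follows that

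$$D=\frac2\pi\int_0^A\frac{h[1-m(h)]}{\sqrt{A^2-h^2}}\,dh+O(P^{-\varepsilon/8})\qquad\text{for }\beta\le(1-\varepsilon)\beta_N.$$

Griffiths' inequality gives $m(h)\le\tanh(\beta hN^3)$. For $\beta\ge\beta_N/3$ the difference is at most $CN^3e^{-2\beta}$. This is because the nonconstant configurations have total weight at most $2[(1+e^{-2\beta})^{3N^3}-1]$ relative to all plus.

Let $D_0(\beta)$ be the integral term above with $m$ replaced by the hyperbolic tangent. It decreases in $\beta$. Since $\int_0^\infty u(1-\tanh u)\,du=\pi^2/24$,

$$D_0(\beta)\sim\frac\pi{12A\beta^2N^6}\qquad\text{as }\beta N^3\to\infty .$$

Thus $D=(1+o(1))D_0$ at $(1-\varepsilon)\beta_N$. For every $\beta\le(1-2\varepsilon)\beta_N$, the loss is at least $(1-o(1))D_0((1-2\varepsilon)\beta_N)$, which is larger.

For $(1+\varepsilon)\beta_N\le\beta\le\theta_A\ln P$, use (9) with $h=\varepsilon/N$. Its exponent tends to $-\infty$. Lemma 6 gives $D\ge c\varepsilon^2/(AN^2)$, which is again larger. Hence

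$$(1-2\varepsilon)\beta_N\le1/T_r\le(1+\varepsilon)\beta_N .$$

Since $\varepsilon$ is arbitrary, (13) follows. ∎

**Proof of (c).** At $\beta=\beta_*$, the derivation of (15) remains valid with $h_+$ replaced by $\max(h_+,3K/N)$. Using $q\le1$ at weaker fields gives $\pi A\Lambda D\le C_\delta\beta_*$. Now (17), and (18) with $M$ large in terms of $\delta$, show that

$$\beta_*-\ln\beta_*\le1/T_r\le M\beta_*/48 .\qquad∎$$

**Proof of the last assertion.** Let $\beta>\theta_A\ln P$. Choose a small constant $h\le A/2$ with $60\theta_A/h^2\ge5$. For $N\ge9/h$, the exponent in (8) is at most $-\ln P$. By Lemma 6, the first quarter period alone gives $D\ge c_A/n$. The loss at $T_r$ tends to zero in all three cases, so these temperatures cannot compete. ∎

We add two consequences. For finite $n$, the estimates in the proof of (a) are uniform in $N$. By (T2) they pass to the infinite lattice, with $\Lambda=4\ln P$.

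Also, on any fixed lattice, the enclosure argument in (b) shows that $\sigma$ converges to the period average of $B\,m(B)$, uniformly for $T$ bounded away from zero. By Griffiths' inequalities this limit is strictly decreasing in $T$. Any secondary peak near $T_c$ therefore flattens out as $P\to\infty$.

## 4 Conclusions

Stochastic resonance occurs in the 3D nearest-neighbour Ising ferromagnet at every fixed amplitude, once the period and the lattice are large enough.

Two observations of [3] become theorems in this limit. The resonance temperature is asymptotically independent of the amplitude, and it saturates with the lattice size. It grows as $4JN^2/\ln P$ until $N^2$ is of order $\ln P/\ln\ln P$, and then settles at $12J/\ln\ln P$. The height of the peak continues to grow until $\ln N$ reaches $\ln P$.

The exponential approach of $T_r$ to $T_c$ proposed in [3] does not hold at long periods. The small-lattice law is an Arrhenius matching of the kind familiar for finite-dimensional systems [17]. The doubly logarithmic law arises because thermally reversed spins compete with a switching field that itself vanishes only logarithmically.

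These results do not conflict with the short-period simulations of [3], or with the linear-response limit of [4], where $A\to0$ is taken first. We have not determined the bounded term in (11) or the sharp constant in the crossover regime. For $n=\infty$ we have not treated temperatures below $J/(\theta_A\ln P)$.
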